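\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Constr}[Thm]{Construction}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Polynomial matrix inequalities in one more variable]{Positively curved polynomial matrix inequalities are linear in one more variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear matrix inequality defines a set bounded by a hyperbolic hypersurface, so most convex semialgebraic sets cannot be described by one without auxiliary variables. The general constructions in the literature use one such variable for each monomial up to a degree that depends on the set. We show that the single variable $u=|x|^2$ is enough for every convex body defined by a positively curved polynomial matrix inequality, whatever the dimension, the degree and the size of the matrix. This covers any finite number of strictly quasi-concave inequalities, and it allows corners and conical singularities. Conversely, every nondegenerate lift of this form comes from such an inequality. If the inequality exists only locally and has Nash functions as entries, then $2n$ auxiliary variables are enough in $\R^n$.
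\end{abstract}
\maketitle

\section{Introduction}

A \textbf{pencil} is a matrix $A(x)=A_0+x_1A_1+\dots+x_nA_n$ with real symmetric or Hermitian coefficients, and the set $\{x\in\R^n: A(x)\succeq0\}$ is a \textbf{spectrahedron}. A convex set $K\subset\R^n$ has a \textbf{lift with $r$ auxiliary variables} if
\begin{equation}\label{eq:lift}
K=\{x\in\R^n:\ A(x,u)\succeq0\text{ for some }u\in\R^r\}
\end{equation}
for a pencil $A$ in $n+r$ variables. Optimizing a linear function over $K$ is then a semidefinite program in $n+r$ variables.

The case $r=0$ is very restrictive, because the algebraic boundary of $K$ has to be hyperbolic. Helton and Vinnikov \cite{HV} proved that this is the only condition in the plane, and Plaumann and Vinzant \cite{PV} found an elementary proof using Hermitian matrices. For higher dimensions, Kummer and Netzer \cite{KN} recently showed that every strictly hyperbolic polynomial bounds a spectrahedron. General hyperbolicity cones need not be spectrahedra \cite{OA1}, and some have no lift at all \cite{OA2}. The first convex semialgebraic sets without a lift are due to Scheiderer \cite{Sch}.

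Under a curvature assumption, however, lifts exist without any hyperbolicity. Building on the moment method of Lasserre \cite{Las}, Helton and Nie \cite{HN1,HN2} constructed lifts of compact convex sets defined by strictly quasi-concave polynomials. Nie \cite{Nie} did the same for strictly concave polynomial matrix inequalities. These constructions introduce a variable for every monomial up to some degree, and that degree depends on the set.

We ask how many of these variables are needed. The answer is one, and it can be taken to stand for the same function every time. A \emph{convex body} is a compact convex set with non-empty interior. Positive curvature of a matrix inequality is a second-order condition at the points where the matrix is singular; see Definition~\ref{def:curved}.

\begin{Thm}\label{thm:main}
Let $K\subset\R^n$ be a convex body and let $L\supseteq K$ be a spectrahedron, for example $L=\R^n$. The following are equivalent.
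\begin{enumerate}
\item There is a real symmetric polynomial matrix $M$, positively curved at every point of $K$, such that $K$ is a connected component of $\{x\in L: M(x)\succeq0\}$.
\item There is a real symmetric pencil $A(x,u)$ in $n+1$ variables such that
\[K=\{x\in L: A(x,|x|^2)\succeq0\}\]
and the coefficient of $u$ is negative definite on $\ker A(a,|a|^2)$ for all $a\in K$.
\end{enumerate}
If \textup{(1)} holds, then $A$ can be chosen so that $K$ is also the projection of the spectrahedron
\begin{equation}\label{eq:S}
\{(x,u)\in L\times\R:\ u\ge|x|^2,\ A(x,u)\succeq0\}.
\end{equation}
If $M$ has rational coefficients, then $A$ can be chosen with rational coefficients as well.
\end{Thm}

For diagonal $M$, condition (1) says that each defining polynomial is strictly quasi-concave at its zeros on $K$. Thus arbitrarily many such inequalities can share one auxiliary variable, however their zero sets meet. For non-diagonal $M$, the kernel may have any dimension, and the boundary may have singularities of determinantal type. The auxiliary variable cannot be omitted in general (Example~\ref{ex:quartic}).

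The number of auxiliary variables stays bounded when the description of $K$ is only local.

\begin{Thm}\label{thm:local}
Let $K\subset\R^n$ be a convex body. Suppose that every $b\in\partial K$ has a neighborhood $W$ and a real symmetric matrix $M$ of Nash functions on $W$, positively curved at $b$, with $K\cap W=\{x\in W:M(x)\succeq0\}$. Then $K$ has a lift with $2n$ auxiliary variables.
\end{Thm}

The closest earlier work is \cite{KN}, and we take its general strategy from there. A Hermitian biform has a unique coefficient matrix, so a linear family of biforms is a pencil. Local choices are glued and approximated, the ideal of a point is factored out, and the theorem of Quillen and Catlin--D'Angelo is applied to a compact family. In \cite{KN}, hyperbolicity provides positivity at the complex points of the hypersurface. We replace it by the biform $|x-z|^2$, which is linear in $(x,|x|^2)$, with a large positive weight in general and a small negative weight along the boundary. Our second addition is a factorization through $M(a)^{1/2}$, which keeps all estimates uniform where the rank of $M$ changes.

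The results have limits. We obtain no bound on the size of the matrices. The curvature hypothesis excludes flat points, other than those coming from $L$. In particular, we do not determine the smallest dimension in which a convex semialgebraic set or a hyperbolicity cone can fail to have a lift.

Section~\ref{sec:curv} introduces the curvature condition, and Section~\ref{sec:biforms} collects the facts about biforms that we need. The pencil is built in Section~\ref{sec:constr}, whose main result is Theorem~\ref{thm:pencil}. Both theorems above are deduced from it in Section~\ref{sec:lifts}.

\section{Positively curved matrix inequalities}\label{sec:curv}

Here we define the curvature condition and show that it produces strictly supporting hyperplanes. Throughout this section, $M$ is a real symmetric $m\times m$ matrix of smooth functions on an open subset of $\R^n$. We write $\partial_\zeta$ for the derivative in the direction $\zeta$.

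Elements of $\R^n\otimes\R^m$ are written as tuples $t=(v_1,\dots,v_n)$ with $v_i\in\R^m$. The decomposable tensors are $\zeta\otimes v=(\zeta_1v,\dots,\zeta_nv)$. A quadratic form $S(t)=\sum_{i,j}v_i^TS_{ij}v_j$ with $S_{ij}^T=S_{ji}$ is \textbf{alternating} if it vanishes on all decomposable tensors. This is equivalent to $S_{ij}=-S_{ji}$ for all $i,j$.

\begin{Def}\label{def:curved}
Let $M(b)\succeq0$, and let $M(b)^+$ be its Moore--Penrose inverse. Put
\[
D_b(t)=\sum_i\partial_iM(b)\,v_i,\qquad
Q_b(t)=-\frac12\sum_{i,j}v_i^T\,\partial_i\partial_jM(b)\,v_j .
\]
On the space
\[
T_b=\{t\in\R^n\otimes\ker M(b):\ D_b(t)\in\im M(b)\}
\]
consider the quadratic form
\[
\kappa_b(t)=Q_b(t)+D_b(t)^TM(b)^+D_b(t).
\]
We say that $M$ is \textbf{positively curved at $b$} if $\kappa_b+S$ is positive definite on $T_b$ for some alternating form $S$.
\end{Def}

The condition is empty if $M(b)\succ0$. On decomposable tensors, $\kappa_b$ is the expression that appears in the second-order conditions of nonlinear semidefinite programming \cite{Sha}.

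\begin{Example}\label{ex:diag}
Let $M=\diag(h_1,\dots,h_m)$. Then $T_b$ is the direct sum of the spaces $\nabla h_k(b)^\perp$ over all $k$ with $h_k(b)=0$, and $\kappa_b$ is the direct sum of the forms $-\frac12\nabla^2h_k(b)$. So $M$ is positively curved at $b$ exactly when each of these Hessians is negative definite on $\nabla h_k(b)^\perp$. This is strict quasi-concavity as in \cite{HN1}.
\end{Example}

\begin{Example}\label{ex:concave}
Suppose that $\partial_\zeta^2M(b)\prec0$ for all $\zeta\ne0$, and that $n\le2$ or $\dim\ker M(b)\le2$. For small $\varepsilon>0$, the biquadratic form $Q_b(\zeta\otimes v)-\varepsilon|\zeta|^2|v|^2$ is nonnegative on $\R^n\times\ker M(b)$. By Calder\'on's theorem \cite{Cal}, a nonnegative biquadratic form with at most two variables in one group is a sum of squares of bilinear forms. Hence $Q_b+S\ge\varepsilon|t|^2$ on $\R^n\otimes\ker M(b)$ for some alternating $S$, and $M$ is positively curved at $b$.
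\end{Example}

The space $T_b$ and the form $\kappa_b$ jump when the rank of $M(b)$ changes. The next lemma gives an equivalent condition whose data vary continuously.

\begin{Lemma}\label{lem:N}
Let $M(b)\succeq0$, put $r=M(b)^{1/2}$, and let
\[
N_b=\{(y,t)\in\R^m\oplus(\R^n\otimes\R^m):\ rv_i=0\text{ for all }i,\ \ ry+D_b(t)=0\}.
\]
\begin{enumerate}
\item[(a)] The form $\kappa_b+S$ is positive definite on $T_b$ if and only if $|y|^2+Q_b(t)+S(t)$ is positive definite on $N_b$.
\item[(b)] The points at which $M$ is positively curved form a relatively open subset of $\{M\succeq0\}$.
\item[(c)] If $M$ is positively curved at $b$ and $g$ is a positive smooth function, then so is $gM$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A pair $(y,t)$ lies in $N_b$ exactly when $t\in T_b$ and $y=-r^+D_b(t)+y_0$ with $y_0\in\ker r$. In that case $|y|^2+Q_b(t)=|y_0|^2+\kappa_b(t)$.

(b) Fix $S$. The equations of $N_b$ and the form in (a) are continuous in $b$. A limit of unit vectors violating positivity at points $b_k\to b$ therefore violates it at $b$.

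(c) Replacing $M$ by $gM$ leaves $T_b$ unchanged. The new curvature form on $T_b$ is
\[
g(b)\kappa_b(t)-\Bigl(\sum_i\partial_ig(b)\,v_i\Bigr)^TD_b(t).
\]
The last term pairs a vector in $\ker M(b)$ with one in $\im M(b)$, so it is zero.
\end{proof}

\begin{Lemma}\label{lem:support}
Let $K$ be convex and $b\in K$. Suppose that $M\succeq0$ on a neighborhood of $b$ in $K$, and that $M$ is positively curved at $b$. Then $\partial_{a-b}M(b)$ is positive definite on $\ker M(b)$ for every $a\in K\setminus\{b\}$.
\end{Lemma}

\begin{proof}
Put $\zeta=a-b$. Since $M(b+\tau\zeta)\succeq0$ for small $\tau\ge0$, the form $\partial_\zeta M(b)$ is positive semidefinite on $\ker M(b)$. Suppose it vanishes at some $v\ne0$ in this kernel. Then $\partial_\zeta M(b)v$ is orthogonal to $\ker M(b)$, so $\zeta\otimes v\in T_b$. With $v'=M(b)^+\partial_\zeta M(b)v$ we get
\[
(v-\tau v')^TM(b+\tau\zeta)(v-\tau v')=-\tau^2\kappa_b(\zeta\otimes v)+O(\tau^3).
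\]
Alternating forms vanish at $\zeta\otimes v$, so $\kappa_b(\zeta\otimes v)>0$. The right side is then negative for small $\tau>0$, a contradiction.
\end{proof}

\section{Hermitian squares and tangents}\label{sec:biforms}

Let $z=(z_0,\dots,z_n)$ and $w=(w_0,\dots,w_n)$. A \textbf{biform of degree $k$} is a square matrix polynomial
\[
G(z,w)=\sum_{|\alpha|=|\beta|=k}w^\beta\,G_{\beta\alpha}\,z^\alpha
\]
whose block matrix of coefficients $[G]=(G_{\beta\alpha})$ is Hermitian. For $\xi=(z^\alpha v)_\alpha$ we have
\begin{equation}\label{eq:eval}
\xi^*[G]\,\xi=v^*G(z,\bar z)\,v.
\end{equation}
Put $p(z,w)=\sum_iz_iw_i$. The matrices $[p^k]$ are diagonal and positive definite, and $[G]\succeq0$ implies $[pG]\succeq0$. We use the following theorem, proved by Quillen \cite{Qui} for scalar biforms and by Catlin and D'Angelo \cite{CD} for matrices.

\begin{Thm}\label{thm:quillen}
If $G$ is a biform with $G(z,\bar z)\succ0$ for all $z\ne0$, then $[p^NG]\succeq0$ for some $N$.
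\end{Thm}

The following uniform version is also used in \cite{KN}.

\begin{Cor}\label{cor:uniform}
Let $G_a$ be biforms of degree $k$ that depend continuously on a point $a$ of a compact set. If $G_a(z,\bar z)\succ0$ for all $a$ and all $z\ne0$, then there is an $N$ with $[p^NG_a]\succ0$ for all $a$.
\end{Cor}

\begin{proof}
For fixed $a$, apply Theorem~\ref{thm:quillen} to $G_a-\varepsilon p^kI$ with $\varepsilon>0$ small. This gives $[p^NG_a]\succ0$ for some $N$. The inequality holds at nearby points too. It also persists when $N$ increases, as one sees by subtracting a small multiple of $p^{N+k}I$ before multiplying by $p$. Compactness finishes the proof.
\end{proof}

The functions $z_i\bar z_j$ on the unit sphere separate the points of $\PP^n(\C)$. By the Stone--Weierstrass theorem, every continuous real function on $\PP^n(\C)$ is therefore a uniform limit, on $|z|=1$, of functions $\sigma(z,\bar z)$ with $\sigma$ a scalar biform. We can take the coefficients of $\sigma$ in $\Q(i)$, and we can raise its degree by multiplying by $p$.

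Now let $M$ be a real symmetric polynomial matrix of degree at most $d$, where $d\ge2$. We identify $a\in\R^n$ with $(1,a)$, and we write $M(z)$ for the homogenization of degree $d$. The line through $(1,a)$ is cut out by the linear forms
\[
s_i(z)=z_i-a_iz_0,\qquad i=1,\dots,n.
\]
We need two families of biforms that depend affinely on $(x,u)\in\R^{n+1}$. The first is
\[
\Gamma(x,u;z,w)=u\,z_0w_0-\sum_{i=1}^nx_i(z_0w_i+w_0z_i)+\sum_{i=1}^nz_iw_i.
\]
For $a,b\in\R^n$ it satisfies
\begin{equation}\label{eq:Gamma}
\Gamma(a,|a|^2;z,w)=\sum_is_i(w)s_i(z),\qquad
\Gamma(x,u;b,b)=(u-|x|^2)+|x-b|^2 .
\end{equation}

The second interpolates $M$ at two points. For an alternating form $S$ and affine variables $z,w\in\C^n$, put
\begin{multline*}
\Lambda_S(x;z,w)=\frac{M(z)+M(w)}2+\int_0^1\partial_{x-\frac{z+w}2}M\bigl((1-\tau)z+\tau w\bigr)\,d\tau\\
+\sum_{i,j}(w_i-x_i)\,S_{ij}\,(z_j-x_j).
\end{multline*}
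This is affine in $x$ because $S_{ij}=-S_{ji}$. It has real coefficients, and transposing it has the same effect as exchanging $z$ and $w$. We homogenize it to degree $d$ in $z$ and in $w$, obtaining a biform of degree $d$.

\begin{Lemma}\label{lem:Lambda}
For $a,b\in\R^n$ we have
\begin{align}
\Lambda_S(x;b,b)&=M(b)+\partial_{x-b}M(b),\label{eq:tangent}\\
\Lambda_S(a;z,w)&=(z_0w_0)^dM(a)+\sum_{i,j}s_i(w)\,E_{ij}(z,w)\,s_j(z).\label{eq:divide}
\end{align}
Here $E=E_{S,a}=(E_{ij})$ is a biform of degree $d-1$ that depends continuously on $(S,a)$, and $E(a,a)$ is the matrix of the quadratic form $Q_a+S$.
\end{Lemma}

\begin{proof}
Equation \eqref{eq:tangent} follows from the definition. The term with $S$ contributes $(z_0w_0)^{d-1}S_{ij}$ to $E_{ij}$, so we may assume $S=0$.

By the fundamental theorem of calculus, the biform
\[
F=\Lambda_0(a;z,w)-(z_0w_0)^dM(a)
\]
vanishes when $s(z)=0$ and when $s(w)=0$. Write it in the coordinates $z_0,s(z),w_0,s(w)$, and let $F_{\mu\nu}$ be its part of degree $\mu$ in $s(w)$ and $\nu$ in $s(z)$. Only $\mu,\nu\ge1$ occur. By Euler's identity, \eqref{eq:divide} holds with
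\[
E_{ij}=\sum_{\mu,\nu}\frac1{\mu\nu}\,\frac{\partial^2F_{\mu\nu}}{\partial s_i(w)\,\partial s_j(z)}.
\]
The matrices $E_{ij}(a,a)$ are the coefficients of $F_{11}$. They are symmetric in $i,j$ because $F$ is symmetric in $z,w$. They are therefore determined by
\[
F(b,b)=M(b)+\partial_{a-b}M(b)-M(a)=-\tfrac12\partial_{b-a}^2M(a)+O(|b-a|^3),
\]
which gives $E_{ij}(a,a)=-\frac12\partial_i\partial_jM(a)$.
\end{proof}

\section{The construction of the pencil}\label{sec:constr}

Our aim is a pencil that is positive semidefinite at the lifted points $(a,|a|^2)$ and that implies the tangent inequalities of $M$. In outline, we proceed as follows.
\begin{itemize}
\item Near a boundary point $b$, use the biform $\Lambda_S-\varepsilon p^{d-1}\Gamma I$, where $S$ comes from the curvature condition at $b$.
\item Elsewhere on $\PP^n(\C)$, use $\Lambda_0+Cp^{d-1}\Gamma I$ with $C$ large.
\item Combine these choices with an approximate partition of unity.
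\item Add a large multiple of $M(w)M(z)$, multiply by a power of $p$, and take the coefficient matrix.
\end{itemize}
We state the result in enough generality to cover both theorems of the introduction. For Theorem~\ref{thm:main}, the set $Z_2$ will be empty.

\begin{Thm}\label{thm:pencil}
Let $M$ be a real symmetric polynomial matrix. Let $Z\subset\R^n$ be the union of disjoint compact sets $Z_1$ and $Z_2$, with $M\succeq0$ on $Z_1$ and $M$ invertible on $Z_2$. Let $B\subset Z_1$ be compact. Suppose that for each $b\in B$,
\begin{enumerate}
\item[(i)] $M$ is positively curved at $b$, and
\item[(ii)] $\partial_{a-b}M(b)$ is positive definite on $\ker M(b)$ for all $a\in Z\setminus\{b\}$.
\end{enumerate}
Then there is a Hermitian pencil $A(x,u)$ with the following properties.
\begin{enumerate}
\item[(a)] For $a\in Z$ we have $A(a,|a|^2)\succeq0$, and there is an isomorphism $v\mapsto\xi_a(v)$ from the complex kernel of $M(a)$ onto that of $A(a,|a|^2)$.
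\item[(b)] For each $b\in B$ there are $\lambda,\mu>0$ such that for all $v\in\ker M(b)$ and all $(x,u)$,
\[
\xi_b(v)^*A(x,u)\,\xi_b(v)=\lambda\,v^*\partial_{x-b}M(b)\,v-\mu\,|v|^2\bigl(u-|x|^2+|x-b|^2\bigr).
\]
\item[(c)] If $M$ has rational coefficients, then $A$ has coefficients in $\Q(i)$.
\end{enumerate}
\end{Thm}

We first factor all our biforms through one linear map. For $a\in Z_1$ put $r_a=M(a)^{1/2}$ and $J_a=I$. For $a\in Z_2$ put $r_a=I$ and $J_a=M(a)$. Both matrices are continuous on $Z$, and $M(a)=r_aJ_ar_a$. Define
\[
U_a(z):\ \C^m\to\C^m\oplus(\C^n\otimes\C^m),\qquad v\mapsto\bigl(z_0r_av,\ s(z)\otimes v\bigr).
\]
For $c\in\R$ and alternating $S$, let
\[
G_{S,c}(x,u)=\Lambda_S(x)+c\,p^{d-1}\Gamma(x,u)\,I.
\]
By \eqref{eq:Gamma} and \eqref{eq:divide},
\begin{equation}\label{eq:factor}
G_{S,c}(a,|a|^2;z,w)=U_a(w)^T\,H_{S,c,a}(z,w)\,U_a(z),
\end{equation}
where
\[
H_{S,c,a}=\begin{pmatrix}(z_0w_0)^{d-1}J_a&0\\0&E_{S,a}+c\,p^{d-1}I\end{pmatrix}.
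\]

The matrix $H_{S,c,a}$ needs to be positive only on a certain subspace. Expand
\[
M(z)=z_0^dM(a)+\sum_is_i(z)P_i(z),
\]
where the $P_i$ are real matrix forms of degree $d-1$ that depend continuously on $a$. Then $P_i(a)=\partial_iM(a)$. Consider the following linear expressions in $(y,t)=(y,v_1,\dots,v_n)$:
\begin{align}
&s_i(z)v_j-s_j(z)v_i,\qquad s_i(z)y-z_0r_av_i\qquad(1\le i,j\le n),\label{eq:rel1}\\
&z_0^{d-1}r_aJ_ay+\sum_iP_i(z)v_i.\label{eq:rel2}
\end{align}
At $(y,t)=U_a(z)v$, the expressions \eqref{eq:rel1} vanish and \eqref{eq:rel2} equals $M(z)v$. Let $N(a,z)$ be the space on which all of them vanish. It depends only on $a$ and on $[z]\in\PP^n(\C)$.

\begin{Lemma}\label{lem:kernel}
Let $a\in Z$ and $z\ne0$.
\begin{enumerate}
\item If $[z]\ne[a]$, then $U_a(z)$ is injective and $N(a,z)=U_a(z)\ker M(z)$.
\item If $[z]=[a]$ and $a\in Z_1$, then $N(a,z)$ is the complexification of the space $N_a$ in Lemma~\ref{lem:N}.
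\item If $[z]=[a]$ and $a\in Z_2$, then $N(a,z)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (1) we have $s(z)\ne0$. The vanishing of \eqref{eq:rel1} then says that $t=s(z)\otimes v$ and $y=z_0r_av$ for a unique $v$, and \eqref{eq:rel2} becomes $M(z)v$. In the other two cases, the equations are $r_av_i=0$ and $r_aJ_ay+D_a(t)=0$. For $a\in Z_1$ they define $N_a$. For $a\in Z_2$ they give $t=0$ and $M(a)y=0$.
\end{proof}

Let $\Xi$ be the set of triples $(a,z,\eta)$ with $a\in Z$, $|z|=1$, $\eta\in N(a,z)$ and $|\eta|=1$. It is compact, because the equations of $N(a,z)$ are continuous in $(a,z)$. On $\Xi$ we have the continuous real functions
\[
f_{S,c}(a,z,\eta)=\eta^*H_{S,c,a}(z,\bar z)\,\eta .
\]
Writing $\eta=(y,t)$, we have $f_{S,c}=f_{S,0}+c\,|t|^2$.

\begin{Lemma}\label{lem:positive}
\leavevmode
\begin{enumerate}
\item There is $C>0$ with $f_{0,C}>0$ on all of $\Xi$.
\item For each $b\in B$ there are an alternating form $S$, a number $\varepsilon>0$ and a neighborhood $O$ of $[b]$ in $\PP^n(\C)$ such that $f_{S,-\varepsilon}>0$ at all points of $\Xi$ with $[z]\in O$.
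\end{enumerate}
The data $C$, $S$ and $\varepsilon$ can be chosen rational.
\end{Lemma}

\begin{proof}
(1) By compactness, it is enough to show that $f_{0,0}>0$ at the points of $\Xi$ with $t=0$. By Lemma~\ref{lem:kernel}, such a point has $[z]=[a]$ and $a\in Z_1$. There $f_{0,0}=|z_0|^{2d-2}|y|^2>0$.

(2) Choose $S$ as in Definition~\ref{def:curved}, and consider a point of $\Xi$ with $[z]=[b]$. Signs are unaffected if we rescale $z$ to $(1,b)$.

If $a\ne b$, then $\eta=U_a(b)v$ with $0\ne v\in\ker M(b)$. By \eqref{eq:factor} and \eqref{eq:tangent},
\[
\eta^*H_{S,0,a}(b,b)\,\eta=v^*\partial_{a-b}M(b)\,v,
\]
which is positive by (ii).

If $a=b$, then $H_{S,0,b}(b,b)$ is the matrix of the real form $|y|^2+Q_b(t)+S(t)$. This form is positive definite on $N_b$ by Lemma~\ref{lem:N}(a), so its Hermitian extension is positive definite on $N(b,b)$.

Thus $f_{S,0}>0$ on the part of $\Xi$ over $[b]$. Since $\Xi$ is compact, positivity survives small changes of $S$, $c$ and $[z]$.
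\end{proof}

\begin{Constr}\label{constr}
Cover $B$ by finitely many neighborhoods $O_1,\dots,O_q$ from Lemma~\ref{lem:positive}(2), with data $(S_j,c_j)$ where $c_j=-\varepsilon_j$. Put $O_0=\PP^n(\C)\setminus B$ and $(S_0,c_0)=(0,C)$. Let $\psi_0,\dots,\psi_q$ be a continuous partition of unity subordinate to this cover. Then
\begin{equation}\label{eq:three}
\sum_j\psi_jf_{S_j,c_j}>0\ \text{ on }\Xi,\qquad
\sum_j\psi_j>0\ \text{ on }B,\qquad
\sum_j\psi_jc_j<0\ \text{ on }B.
\end{equation}
These are strict inequalities on compact sets. They remain true when each $\psi_j$ is replaced by a close approximation $\sigma_j(z,\bar z)$ on $|z|=1$, where the $\sigma_j$ are scalar biforms over $\Q(i)$ of a common degree $l$. Put $k=d+l$ and
\[
G(x,u)=\sum_j\sigma_j\,G_{S_j,c_j}(x,u),\qquad H_a=\sum_j\sigma_j\,H_{S_j,c_j,a}.
\]
For positive integers $\rho$ and $N$, define the pencil
\begin{equation}\label{eq:A}
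A(x,u)=\Bigl[\,p^N\bigl(G(x,u)+\rho\,p^{k-d}M(w)M(z)\bigr)\Bigr].
\end{equation}
\end{Constr}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
We show that \eqref{eq:A} has the stated properties for suitable $\rho$ and $N$.

Let $R_a'(z)$ and $R_a''(z)$ be the matrices of the linear maps \eqref{eq:rel1} and \eqref{eq:rel2}. Their entries are real forms of degrees $1$ and $d-1$. Consider the biform of degree $k-1$ given by
\[
R_a(z,w)=p^{k-2}R_a'(w)^TR_a'(z)+p^{k-d}R_a''(w)^TR_a''(z).
\]
For $z\ne0$, the matrix $R_a(z,\bar z)$ is positive semidefinite with kernel $N(a,z)$. Also $R_a'(z)U_a(z)=0$ and $R_a''(z)U_a(z)=M(z)$. Together with \eqref{eq:factor}, this gives
\begin{equation}\label{eq:key}
G(a,|a|^2)+\rho\,p^{k-d}M(w)M(z)=U_a(w)^T\,(H_a+\rho R_a)\,U_a(z).
\end{equation}

By the first inequality in \eqref{eq:three}, $H_a(z,\bar z)$ is positive definite on the kernel of $R_a(z,\bar z)$. The set of all $(a,z,\eta)$ with $a\in Z$ and $|z|=|\eta|=1$ is compact. Hence there is one $\rho$ such that $(H_a+\rho R_a)(z,\bar z)\succ0$ for all $a\in Z$ and $z\ne0$. By Corollary~\ref{cor:uniform}, there is one $N$ such that
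\[
X_a=[p^N(H_a+\rho R_a)]\succ0\qquad\text{for all }a\in Z.
\]

Put $e=N+k$. The pencil acts on vectors $\xi=(\xi_\alpha)_{|\alpha|=e}$ with $\xi_\alpha\in\C^m$. Let $\delta_0,\dots,\delta_n$ be the unit multi-indices. Multiplying \eqref{eq:key} by $p^N$ and comparing coefficients, we find
\[
A(a,|a|^2)=\mathbf U_a^T\,X_a\,\mathbf U_a,
\]
where $\mathbf U_a$ is the real linear map with components
\[
(\mathbf U_a\xi)_\beta=\bigl(r_a\xi_{\beta+\delta_0},\ (\xi_{\beta+\delta_i}-a_i\xi_{\beta+\delta_0})_{i=1}^n\bigr),\qquad|\beta|=e-1.
\]
So $A(a,|a|^2)$ is positive semidefinite, and its kernel is $\ker\mathbf U_a$. The equations $\xi_{\beta+\delta_i}=a_i\xi_{\beta+\delta_0}$ say that $\xi$ has the form
\[
\xi_a(v)=\bigl((1,a)^\alpha\,v\bigr)_\alpha
\]
for some $v\in\C^m$. The remaining equations say that $r_av=0$, which is equivalent to $M(a)v=0$. This proves (a).

Now let $b\in B$ and $M(b)v=0$. By \eqref{eq:eval}, the left side of (b) equals
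\[
p(b,b)^N\,v^*G(x,u;b,b)\,v.
\]
By \eqref{eq:tangent} and \eqref{eq:Gamma}, it has the claimed form with
\[
\lambda=p(b,b)^N\sum_j\sigma_j(b,b),\qquad
\mu=-p(b,b)^{N+d-1}\sum_j\sigma_j(b,b)\,c_j.
\]
Both numbers are positive by the last two inequalities in \eqref{eq:three}.

Finally, \eqref{eq:A} is built from $M$ and the data $S_j,c_j,\sigma_j,\rho$, and these data are defined over $\Q(i)$. This proves (c).
\end{proof}

\begin{Remark}\label{rem:real}
As in \cite[Section 5]{PV}, we can pass from $A=A'+iA''$ to the real symmetric pencil $\left(\begin{smallmatrix}A'&A''\\-A''&A'\end{smallmatrix}\right)$, which is unitarily equivalent to $A\oplus\bar A$. It defines the same spectrahedron, and it has rational coefficients if $A$ is defined over $\Q(i)$. Negative definiteness of the coefficient of $u$ on a kernel is also preserved.
\end{Remark}

\section{Lifts with few auxiliary variables}\label{sec:lifts}

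By Theorem~\ref{thm:pencil}(b), the two conditions $A(x,u)\succeq0$ and $u\ge|x|^2$ imply
\begin{equation}\label{eq:cut}
v^T\partial_{x-b}M(b)\,v\ge0\qquad\text{for all }b\in B\text{ and real }v\in\ker M(b).
\end{equation}
The condition $u\ge|x|^2$ is itself the linear matrix inequality $\left(\begin{smallmatrix}u&x^T\\x&I\end{smallmatrix}\right)\succeq0$. It remains to see that the inequalities \eqref{eq:cut} exclude the points outside $K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2): Take $Z=Z_1=K$ and $B=\{b\in K:\det M(b)=0\}$. The hypotheses of Theorem~\ref{thm:pencil} hold by Lemma~\ref{lem:support}. Let $A$ be the resulting pencil. For every $a\in K$, the point $(a,|a|^2)$ lies in the spectrahedron \eqref{eq:S}.

Conversely, suppose that $(x,u)$ lies in \eqref{eq:S} but $x\notin K$. Choose an interior point $a$ of $K$, and let $b$ be the last point of $K$ on the segment from $a$ to $x$. The segment lies in $L$. If $M(b)$ were positive definite, then the points just beyond $b$ would lie in the same component of $\{M\succeq0\}\cap L$ as $b$. Hence $b\in B$. Let $v\ne0$ be a real vector in $\ker M(b)$. Lemma~\ref{lem:support} gives $v^T\partial_{a-b}M(b)v>0$. Since $x-b$ is a negative multiple of $a-b$, this contradicts \eqref{eq:cut}.

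So $K$ is the projection of \eqref{eq:S}, and $K=\{x\in L:A(x,|x|^2)\succeq0\}$. By Theorem~\ref{thm:pencil}(a), the kernel of $A(a,|a|^2)$ is zero for $a\in K\setminus B$. For $a\in B$, parts (a) and (b) show that the coefficient of $u$ is negative definite on it. Remark~\ref{rem:real} and part (c) give a real symmetric pencil and the statement about rational coefficients.

(2)$\Rightarrow$(1): Put $M(x)=A(x,|x|^2)$, and let $A_u$ be the coefficient of $u$. For $b\in K$ we have $Q_b(t)=-\sum_iv_i^TA_uv_i$. This form is positive definite on $\R^n\otimes\ker M(b)$, and $\kappa_b\ge Q_b$. So $M$ is positively curved at $b$, with $S=0$.
\end{proof}

\begin{Example}\label{ex:quartic}
Let $h=1-x_1-(x_1^2+x_2^2)^2$ and $K=\{h\ge0\}\subset\R^2$. The polynomial $h$ is concave, with negative definite Hessian along $\partial K$. Here a pencil as in Theorem~\ref{thm:main} can be written down directly:
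\[
A(x,u)=\begin{pmatrix}1-x_1&u\\u&1\end{pmatrix}.
\]
The auxiliary variable is necessary. Substituting $x_1=1-\tau^2$ shows that a root $x_2$ of $h$ satisfies $x_2^2=\tau-(1-\tau^2)^2$, which is not a square in $\C(\tau)$. So $x_2$ has degree four over $\C(x_1)$, and $h$ is irreducible. The $x_2$-axis passes through the interior of $K$ and meets $\{h=0\}$ in two non-real points. Hence $K$ is not a spectrahedron \cite{HV}.
\end{Example}

\begin{Example}
Let $g=(|x|^2+|x|^4)/10$ on $\R^3$, and let
\[
M=\begin{pmatrix}1-g&x_1&x_2\\x_1&1-g&x_3\\x_2&x_3&1-g\end{pmatrix}.
\]
The matrix $M$ is concave, and $K=\{M\succeq0\}$ is a convex body. On the ray $x=\tau(1,1,1)$, the smallest eigenvalue $1-\tau-g$ is double, so $M$ has corank two where this ray leaves $K$. Changing the signs of two coordinates gives three more such points. The form $Q_b=\frac12\nabla^2g(b)\otimes I$ is positive definite everywhere. Thus $K$ is the projection of a spectrahedron in $\R^4$ defined over $\Q$.
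\end{Example}

For Theorem~\ref{thm:local}, we first trade the Nash functions for polynomials in one more variable.

\begin{Lemma}\label{lem:nash}
Let $M$ be a real symmetric matrix of Nash functions near $b\in\R^n$, positively curved at $b$, and let $K\subset\R^n$ be compact. Then there are Nash functions $\varphi$ and $g>0$ near $b$, and a real symmetric polynomial matrix $\widetilde M(x,y)$, such that:
\begin{enumerate}
\item $\widetilde M(x,\varphi(x))=g(x)M(x)$ for $x$ near $b$;
\item $\partial_{(\zeta,\eta)}\widetilde M(x,\varphi(x))\,v=g(x)\,\partial_\zeta M(x)\,v$ for $x$ near $b$, all $v\in\ker M(x)$ and all $(\zeta,\eta)\in\R^{n+1}$;
\item $\widetilde M$ is positively curved at $(b,\varphi(b))$;
\item $\widetilde M(x,y)$ is negative definite for all $x\in K$ once $|y|$ is large enough.
\end{enumerate}
\end{Lemma}

\begin{proof}
The ring of Nash germs at $b$ is the henselization of the local ring of $\R[x]$ at $b$ \cite[Chapter 8]{BCR}, and every \'etale algebra is locally standard \cite[Chapitre V]{Ray}. So there are a Nash germ $\varphi$ and a polynomial $F(x,y)$, monic in $y$, with $F(x,\varphi(x))=0$ and $F_y(b,\varphi(b))\ne0$, such that the entries of $M$ are regular functions of $(x,\varphi(x))$. Multiplying by the square of a common denominator, we get a symmetric polynomial matrix $M_1(x,y)$ whose restriction to the graph of $\varphi$ is a positive multiple of $M$. Put
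\[
\widetilde M=F_y^2M_1-F\,F_y\,\partial_yM_1-C\,(1+y^2)^kF^2I .
\]
Property (1) is clear. Since $F$ is monic, (4) holds for large $k$ and any $C>0$.

On the graph we have $\partial_y\widetilde M=2F_yF_{yy}M_1$, which annihilates $\ker M$. Differentiating (1) now gives (2).

For (3), use the basis of $\R^{n+1}$ formed by the tangent vectors $(e_i,\partial_i\varphi(b))$ of the graph and the vertical vector $(0,1)$. By (2), the space of Definition~\ref{def:curved} for $\widetilde M$ consists of the pairs $(t,v_0)$ with $t\in T_b$ and $v_0\in\ker M(b)$. For $v_0=0$, its curvature form equals that of $gM$, because the terms $\partial_i\partial_j\varphi\cdot\partial_y\widetilde M$ in the chain rule vanish on the kernel. By Lemma~\ref{lem:N}(c), some alternating form makes it positive definite on this subspace. The constant $C$ enters the curvature form only through the summand $C(1+y^2)^kF_y^2\,|v_0|^2$. For large $C$, the form is therefore positive definite on the whole space.
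\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Lemma~\ref{lem:nash} at every boundary point. By Lemma~\ref{lem:N}(b), we can shrink the neighborhoods so that $M$ and $\widetilde M$ are positively curved at all their points over $K$.

The boundary $\partial K$ is a sphere of dimension $n-1$. Take a fine triangulation, and consider the closed stars of the barycenters of its simplices in the second barycentric subdivision. These compact sets $B_j$ cover $\partial K$, and each lies in one of our neighborhoods. Color each $B_j$ by the dimension $c\in\{0,\dots,n-1\}$ of its simplex. Sets of the same color are disjoint. Choose compact neighborhoods $W_j$ of $B_j$ in $\R^n$, still disjoint within each color, on which the data $M_j,\varphi_j,\widetilde M_j$ have the properties above.

Fix a color $c$, and let $j$ range over the indices of this color. For real numbers $\tau_j$, put
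\begin{align*}
Y_j&=\{(a,\varphi_j(a)+\tau_j):a\in K\cap W_j\},\\
Z&=\bigcup_jY_j\ \cup\ \Bigl(\,\overline{K\setminus\textstyle\bigcup_jW_j}\times\{0\}\Bigr).
\end{align*}
The set $Z\subset\R^{n+1}$ is compact and projects onto $K$. Choose the $\tau_j$ far from each other and from $0$. Then $Z\setminus Y_j$ is compact, and $\widetilde M_j(x,y-\tau_j)$ is invertible on it by Lemma~\ref{lem:nash}(4).

We apply Theorem~\ref{thm:pencil} in $\R^{n+1}$ to this matrix, with $Z_1=Y_j$, $Z_2=Z\setminus Y_j$, and $B$ the part of $Y_j$ over $B_j$. Hypothesis (i) holds by the choice of $W_j$. Exactly one point of $Z$ lies over each point of $B_j$, so (ii) follows from Lemma~\ref{lem:nash}(2) and Lemma~\ref{lem:support}. We obtain pencils $A_j(x,y_c,u_c)$, one for each $j$ of color $c$, all in the same two auxiliary variables.

Now impose, for every color $c$ and every $j$ of that color, the conditions
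\[
u_c\ge|x|^2+y_c^2,\qquad A_j(x,y_c,u_c)\succeq0 .
\]
For $x\in K$, they hold if we choose $(x,y_c)$ in the set $Z$ of color $c$ and put $u_c=|x|^2+y_c^2$. Conversely, by \eqref{eq:cut} and Lemma~\ref{lem:nash}(2), they imply $v^T\partial_{x-b}M_j(b)v\ge0$ for all $j$, all $b\in B_j$ and all real $v\in\ker M_j(b)$. Every $b\in\partial K$ lies in some $B_j$, and $M_j(b)$ is singular there. The segment argument from the proof of Theorem~\ref{thm:main} then gives $x\in K$. We have used $2n$ auxiliary variables in total.
\end{proof}

We finish with the case of scalar inequalities, the setting of Helton and Nie.

\begin{Cor}\label{cor:scalar}
Let $L\subset\R^n$ be a spectrahedron, and let
\[
K=\{x\in L:\ h_1(x)\ge0,\dots,h_m(x)\ge0\}
\]
be a convex body. Suppose that each polynomial $h_k$ is strictly quasi-concave at its zeros on $K$. Then $K$ is the projection of a spectrahedron in $\R^{n+1}$. This spectrahedron can be chosen over $\Q$ if the $h_k$ and a pencil for $L$ have rational coefficients.
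\end{Cor}

\begin{proof}
By Example~\ref{ex:diag}, the matrix $\diag(h_1,\dots,h_m)$ is positively curved on $K$. Apply Theorem~\ref{thm:main}.
\end{proof}

In particular, every linear optimization problem over such a set is exactly a semidefinite program in $n+1$ variables, whatever the number and the degrees of the constraints.

\end{document}
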